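\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,boxedminipage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\RCinf}{\mathsf{RC}(\infty)}
\newcommand{\Binf}{\mathsf{B}(\infty)}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\et}{\tilde{e}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Rigged Configuration Description of\\ the Kac Polynomials at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
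\maketitle

\begin{abstract}\noindent
The value $A_d(1)$ of the Kac polynomial of a quiver is a root multiplicity of the Maulik--Okounkov Lie algebra.
We give a cancellation-free formula for this number, valid for every quiver without loops and every dimension vector~$d$, divisible or not.
It counts the rigged configurations of dimension~$d$, with non-negative riggings and cocharge one, in which every non-empty set of rows has positive cocharge.
A similar system of linear inequalities defines a crystal that contains $\RCinf$ and has the character of the enveloping algebra of one half of that Lie algebra.
We also obtain a rigged configuration formula for the Betti numbers of Nakajima quiver varieties.
\end{abstract}

\section{Introduction}

Crystal bases~\cite{Kas91} turn many questions about a Kac--Moody algebra into counting problems.
The crystal $\Binf$, for instance, indexes a basis of the enveloping algebra of its negative half.
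The Lie algebra itself is harder to see in this way.
One recovers root multiplicities from the character of $\Binf$ by taking a logarithm, and this introduces signs.

When the Cartan matrix comes from a quiver, the Kac--Moody algebra is part of a larger Lie algebra, constructed by Maulik and Okounkov~\cite{MO}.
Both are governed by the Kac polynomials $A_d(q)$, which count absolutely indecomposable representations of dimension vector~$d$ over~$\mathbb{F}_q$~\cite{Kac83}.
The multiplicity of the root~$d$ is $A_d(0)$ in the Kac--Moody algebra~\cite{Hau10} and $A_d(1)$ in the Maulik--Okounkov algebra~\cite{BD,SV}.
The coefficients of $A_d(q)$ are non-negative for geometric reasons~\cite{CBV,HLRV}, but the general formula for them, due to Hua~\cite{Hua}, again involves a logarithm.
Our aim is to exhibit an explicit set with $A_d(1)$ elements.

The elements of this set are rigged configurations.
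These objects come from the Bethe ansatz~\cite{KKR}.
They were given a crystal structure in~\cite{Sch06}, and the configurations generated from the empty one form a realization $\RCinf$ of $\Binf$~\cite{SS1,SS2}.
Hong and Lee~\cite{HL} asked how the members of $\RCinf$ can be listed and recognized without Kashiwara operators, and they answered this in type~$A_n$.
We look for descriptions of the same direct kind for an arbitrary quiver, and for the Lie algebra as well as its enveloping algebra.

Our main result is Theorem~\ref{thm:main}.
Writing $\cc$ for the cocharge, it states that, for every quiver without loops and every $d\neq0$,
\begin{equation}\label{eq:intro}
A_d(1)=\#\left\{R\ \middle|\
\begin{array}{l}
\text{$R$ has dimension $d$ and non-negative riggings, $\cc(R)=1$,}\\
\text{and $\cc(S)\geq1$ for every non-empty set $S$ of rows of $R$}
\end{array}\right\}.
\end{equation}
Once the partitions are fixed, the conditions are linear in the riggings.
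Thus $A_d(1)$ is the number of lattice points in an explicit finite family of polytopes.

For the proof, we read Hua's formula as the character of a space of rational functions whose leading terms are rigged configurations.
The functions that vanish whenever some of their variables are scaled to zero form a subspace, and its character is easily expressed through the numbers $A_d(1)$.
Their leading terms satisfy the inequalities in~\eqref{eq:intro}.
Most of the work goes into the converse, namely that every configuration satisfying the inequalities is such a leading term.
This uses a product decomposition of the set of all rigged configurations under the raising operators.

Several earlier results are close to~\eqref{eq:intro}.
When all entries of $d$ are~$1$, our configurations are the break divisors of the underlying graph, which are equinumerous with its spanning trees~\cite{ABKS}.
Reineke, Rhoades, and Tewari~\cite{RRT} expressed numerical Donaldson--Thomas invariants of symmetric quivers through orbits of break divisors.
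By~\cite{Moz13}, this bears on the Kac polynomials of quivers with a loop at every vertex.
For those quivers the cocharge is a submodular function of the set of rows, a property that fails without loops.
For loop-free quivers, a special family was treated through Tutte polynomials in~\cite{GLRV}, and Franzen and Weist~\cite{FW} reduced the computation of $A_d(1)$ to covering quivers.
We know of no cancellation-free formula in the literature that covers all dimension vectors.

The method also has predecessors.
Mozgovoy~\cite{Moz06} related Hua's formula to fermionic forms, and Kac polynomials appear in the Hilbert series of quantized zastava spaces in~\cite{MW}.
Our space of functions and its filtration follow Feigin and Stoyanovsky~\cite{FS}.
Growth conditions, the resulting factorizations, and upper bounds by specialization are ideas from the work of Negu\c{t} on shuffle algebras~\cite{Neg14,Neg21}.
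In particular, Proposition~\ref{prop:char} is a commutative counterpart of \cite[Conjecture~4.5]{Neg21}.

Two further results come out of the proof.
The configurations of cocharge zero in which no set of rows has negative cocharge form a crystal with character $\prod_d(1-X^d)^{-A_d(1)}$, and $\RCinf$ is one of its components.
The Betti numbers of Nakajima varieties count certain rigged configurations by cocharge.

We have not found a statistic on the set in~\eqref{eq:intro} that gives the individual coefficients of $A_d(q)$, and we leave this as an open problem.

\section{Preliminary}

Let $\Gamma$ be a finite quiver without loops, with totally ordered vertex set~$I$.
Its Cartan matrix has $C_{aa}=2$, and $-C_{ab}$ is the number of arrows between $a\neq b$ in either direction.
Let $\alpha_a$ be the standard basis of $\Z^I$, and put $(\alpha_a,\alpha_b)=C_{ab}$ and $\chi(\beta)=\frac12(\beta,\beta)$.
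We write $\theta\cdot\beta$ for the ordinary dot product, compare vectors componentwise, and let $\N$ include~$0$.

A \emph{row} $r$ has a color $a_r\in I$, a length $\ell_r\geq1$, and a rigging $x_r\in\Z$.
A \emph{rigged configuration} is a finite multiset of rows, and $\RC$ is the set of all of them.
Forgetting the riggings leaves an $I$-tuple of partitions, called the \emph{shape}.
When we speak of subsets of a configuration, equal rows are regarded as distinct.
For sets of rows $S$ and~$T$, put
\begin{gather*}
\gamma_j(S)=\sum_{r\in S,\ \ell_r\geq j}\alpha_{a_r},\qquad
\dim S=\sum_{j\geq1}\gamma_j(S),\\
Q(S)=\sum_{j\geq1}\chi(\gamma_j(S)),\qquad
G(S,T)=\sum_{j\geq1}(\gamma_j(S),\gamma_j(T)).
\end{gather*}
For single rows, $G(r,s)=C_{a_ra_s}\min\{\ell_r,\ell_s\}$.
The \emph{cocharge} of $S$ is
\begin{equation}\label{eq:cc}
\cc(S)=Q(S)+\sum_{r\in S}x_r
=\sum_{r\in S}(x_r+\ell_r)+\sum_{\{r,s\}\subseteq S,\ r\neq s}G(r,s).
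\end{equation}
If all rows of $S$ have one color, then $Q(S)$ is at least the number of boxes of~$S$.

\begin{definition}
A rigged configuration $R$ is \emph{non-negative} if all its riggings are non-negative, and $\RC^+$ is the set of these.
It is \emph{positive} if, in addition, $\cc(S)\geq1$ for every non-empty $S\subseteq R$.
A \emph{root configuration} is a positive configuration of cocharge~$1$.
\end{definition}

The character $\ch$ of a set of configurations is the sum of $t^{\cc(R)}X^{\dim R}$ over its elements.
Write $A_d(q)=\sum_j a_{d,j}q^j$ for $d\in\N^I\setminus\{0\}$.
The following is Hua's formula \cite[Theorem~4.9]{Hua}, with the coefficient of each $X^d$ expanded in $t=q^{-1}$.
The usual denominators in that formula are the generating functions of the riggings.

\begin{lemma}\label{lem:hua}
We have $\ch\RC^+=\prod_{d,j}\prod_{i\geq1-j}(1-t^iX^d)^{-a_{d,j}}$.
\end{lemma}

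Next we recall the operators of~\cite{Sch06,SS1}, which we apply to arbitrary configurations.
Let $\ve_a(R)$ be the least $w\in\N$ such that all riggings of color $a$ are at least~$-w$.
Suppose $w=\ve_a(R)>0$.
Choose a shortest row $r$ of color $a$ and rigging $-w$, and let $j$ be its length.
To form $\et_aR$, remove the last box of $r$, raise $x_r$ by~$1$, and add $C_{a_sa}$ to the rigging of every other row $s$ with $\ell_s\geq j$.
If $j=1$, the emptied row is discarded, whatever its rigging.
We say that $\et_a$ acts in column~$j$.
If $S'\subseteq\et_aR$ is the image of $S\subseteq R$, then \eqref{eq:cc} gives
\begin{equation}\label{eq:change}
\cc(S')-\cc(S)=
\begin{cases}
(\alpha_a,\gamma_j(S))&\text{if $r\notin S$,}\\
0&\text{if $r\in S$ and $j>1$,}\\
w-1&\text{if $r\in S$ and $j=1$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:e}
For $w\geq1$, the map $\et_a$ is a bijection from $\{\ve_a=w\}$ to $\{\ve_a<w\}$.
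It preserves the cocharge of $R$ if $\ve_a(\et_aR)=w-1$, and otherwise raises it by $w-1>0$.
\end{lemma}
\begin{proof}
In $\et_aR$, the riggings of color $a$ are at least $1-w$, and they are at least $2-w$ on rows of length at least~$j$.
Hence the shortened row is a longest row of color $a$ with rigging $1-w$, and no such row exists if $j=1$.
With~\eqref{eq:change}, this proves the second claim.
It also identifies the inverse map $\ft_{a,w}$.
Take a longest row of color $a$ with rigging $1-w$, or an empty row if there is none, and add a box to it, say in column~$j$.
Give this row the rigging $-w$, and subtract $C_{a_sa}$ from the rigging of every other row $s$ with $\ell_s\geq j$.
\end{proof}

The lowering Kashiwara operator is $\ft_aR=\ft_{a,\ve_a(R)+1}R$.
The set $\RCinf$ generated from the empty configuration by these operators is isomorphic to $\Binf$~\cite{SS1,SS2}.
This isomorphism, and the following results of Hausel~\cite{Hau10}, are used only in the last two theorems of the paper.

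\begin{lemma}\label{lem:hausel}
The multiplicity of $d$ in the Kac--Moody algebra of $\Gamma$ is $A_d(0)$.
If $w\in\N^I$ and the Nakajima variety $\mathcal{M}(d,w)$ has complex dimension $2p(d,w)$, then
\[
\sum_{d,i}b_{2i}(\mathcal{M}(d,w))\,t^{\,i-p(d,w)}X^d
=\frac{\ch\{R\in\RC\mid\ve_a(R)\leq w_a\text{ for all }a\}}{\ch\RC^+}.
\]
\end{lemma}

\section{Kronecker Quiver Example}

Let $\Gamma$ have two vertices joined by three arrows, and take the divisible vector $d=(2,2)$.
Here $\chi(m,n)=m^2+n^2-3mn$.
Denote the riggings of the first color by $x$, or by $x\leq x'$, and those of the second color by $y$, or by $y\leq y'$.
The root configurations are the non-negative solutions of the following systems, from which redundant inequalities have been omitted.
\[
\begin{array}{c|c|l|c}
\text{shape}&Q&\text{conditions}&\text{solutions}\\ \hline
(2),(2)&-2&x+y=3&4\\
(2),(1,1)&0&x+y+y'=1,\quad x+y\geq1&1\\
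(1,1),(2)&0&x+x'+y=1,\quad x+y\geq1&1\\
(1,1),(1,1)&-4&x+x'+y+y'=5,\quad x+y\geq2&6
\end{array}
\]
There are $12$ in all.
Lemma~\ref{lem:hua} gives $A_d(q)=q^5+q^4+3q^3+3q^2+3q+1$, whose value at $1$ is also~$12$.

In general, we will show that the positive configurations account for the factors with $i\geq1$ in Lemma~\ref{lem:hua}.
It is tempting to prove this by splitting off the largest set of rows of minimal cocharge.
However, there need not be a largest such set.
Consider two rows of one color, with lengths $2,1$ and riggings $-3,-2$.
Each has cocharge~$-1$, while their union and their intersection have cocharge~$0$.
Complementary pairs of this kind will turn out to be the only obstruction to our argument, and they always involve a negative rigging.
We therefore begin by showing how negative riggings can be removed.

\section{Removing the Negative Riggings}

Regard $\RC$ as a graph, with an edge from $R$ to $\et_aR$ whenever $\ve_a(R)>0$.
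An \emph{isomorphism} of connected components is a bijection that preserves every $\ve_a$ and commutes with every~$\et_a$.
It then commutes with every $\ft_{a,w}$ as well.
We call $\Gamma$ \emph{uniform} if each component has exactly one non-negative element and all components are isomorphic.
In that case the isomorphisms are unique, since each component is generated from its non-negative element by the operators $\ft_{a,w}$.

The maps $\delta_a$ in the next proof are the box removal steps of the type~$A$ rigged configuration bijection~\cite{KKR,KSS}, written for riggings in place of coriggings.

\begin{lemma}\label{lem:A2}
A quiver with at most two vertices and at most one arrow is uniform.
\end{lemma}
\begin{proof}
For one vertex, Lemma~\ref{lem:e} identifies each component with the set of finite strictly increasing sequences of positive integers.
For two vertices and no arrow, each component is a product of two such components.
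It remains to treat type~$A_2$.

For $w\in\N^2$, let $\E(w)=\{R\mid\ve_1(R)\leq w_1,\ \ve_2(R)\leq w_2\}$.
Let $\{a,b\}=\{1,2\}$ and $w_a\geq1$.
Define
\[
\delta_a\colon\E(w)\longrightarrow\E(w-\alpha_a)\times\{0,1,2\}
\]
by taking the first of $(R,0)$, $(\et_aR,1)$, $(\et_b\et_aR,2)$ that lies in the target.
To see that this is defined, suppose $\ve_a(R)=w_a$ and let $\et_a$ act in column~$j$.
A rigging $-w_b-1$ of color $b$ can appear only on a row of length at least~$j$.
If one appears, then $\et_b$ acts in a column $j'\geq j$, and the riggings of color $a$ that it lowers are at least $2-w_a$ beforehand.

The map $\delta_a$ is bijective, with inverse given on the three parts by the identity, $\ft_{a,w_a}$, and $\ft_{a,w_a}\ft_{b,w_b+1}$.
Only the last needs comment.
If $\ft_{b,w_b+1}$ adds a box in column~$j'$, then all rows of color $a$ with rigging $1-w_a$ are afterwards shorter than~$j'$.
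So $\ft_{a,w_a}$ adds a box in a column $j\leq j'$, and it raises all riggings $-w_b-1$ of color~$b$.

We now compare the two orders of applying $\delta_1$ and~$\delta_2$.
After adding $w_a-1$ to the riggings of each color~$a$, we may assume $w=(1,1)$.
Let $j_a$ be the least length of a row of color $a$ with rigging~$-1$, where $\min\emptyset=\infty$.
By symmetry, assume $j_1\leq j_2$.
Let $u$ be the least length $\geq j_1$ of a row of color $2$ with rigging~$0$, and let $v$ be the least length $\geq j_2$ of a row of color $1$ with rigging~$-1$.
The table lists the colors of the boxes in the order of their removal, with a bar between the two maps.
\[
\begin{array}{l|c|c}
\text{case}&\delta_1\text{ first}&\delta_2\text{ first}\\ \hline
j_1=j_2=\infty&\emptyset\mid\emptyset&\emptyset\mid\emptyset\\
j_1<j_2=\infty,\ u=\infty&1\mid\emptyset&\emptyset\mid1\\
j_1<j_2=\infty,\ u<\infty&1\mid2&\emptyset\mid12\\
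j_1=j_2=1&12\mid\emptyset&21\mid\emptyset\\
1<j_1=j_2<\infty&12\mid21&21\mid12\\
j_1<j_2<\infty,\ v=\infty&12\mid2&2\mid12\\
j_1<j_2<\infty,\ v<\infty&12\mid21&21\mid12
\end{array}
\]
The two orders give the same configuration.
In the first three cases, they apply the same operators.
In the next two, the two selected rows lose equally many boxes and end with rigging~$0$ or vanish, while every other rigging grows by $1$ for each affected column that its row meets.
In the last two, put $i=\min\{u,j_2-1\}$.
The same boxes are removed, from the columns $j_1,j_2,i,v$ in one order and $j_2,v,j_1,i$ in the other, with $v$ omitted if it is infinite.
Now $x_s+\ell_s$ changes only when another row loses a box in a column that $s$ still meets.
So the result depends only on the order of removal within each column, and these orders agree because $j_1\leq i<j_2\leq v$.

The table and its mirror image also show that the two words of recorded letters determine each other.
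They are related by the involution $10\leftrightarrow01$, $11\leftrightarrow02$, $21\leftrightarrow12$, which fixes $00$, $20$, and~$22$.

Iterating the maps $\delta_a$ gives a bijection $\E(w)\to\RC^+\times\{0,1,2\}^{w_1+w_2}$.
Changing their order preserves the first component and applies a fixed permutation to the set of words.
Enlarging $w$, and performing the additional maps first, prefixes zeros to the word.
Hence the first component $R^\circ$, and the relation $R\sim R_1$ of having the same word, are independent of all choices.
Since the letter recorded by $\delta_a$ is $0$ exactly when $\ve_a<w_a$, related elements have the same $\ve_1$ and~$\ve_2$.
If we choose $w_a=\ve_a(R)>0$ and $w_b>\ve_b(R)$, then $\delta_aR=(\et_aR,1)$.
Therefore $(\et_aR)^\circ=R^\circ$, and $R\sim R_1$ implies $\et_aR\sim\et_aR_1$.
The components are thus the fibers of $R\mapsto R^\circ$, and $\sim$ defines isomorphisms between them.
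\end{proof}

The next two arguments adapt the usual rank two reduction for crystals and the folding used in~\cite{SS2}.

\begin{lemma}\label{lem:simple}
A quiver with at most one arrow between any two vertices is uniform.
\end{lemma}
\begin{proof}
We may assume $|I|\geq2$.
The operators $\et_a$ and $\et_b$ act on the rows of colors $a,b$ as they do for the subquiver on $\{a,b\}$.
They change the remaining riggings by amounts determined by the change of shape.
So Lemma~\ref{lem:A2} applies to the $\{a,b\}$-components of~$\RC$.
In particular, $\et_aR$ and $\et_bR$ have a common descendant whenever both are defined.
By induction on the number of boxes, all maximal paths from $R$ end at the same element.
Hence each component has exactly one non-negative element.

Given components $Y$ and $Y'$, we construct $\phi\colon Y\to Y'$, preserving the $\ve_a$ and commuting with the~$\et_a$, by induction on the number of boxes.
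Match the non-negative elements.
For any other $R\in Y$, choose $a$ with $w=\ve_a(R)>0$ and set $\phi(R)=\ft_{a,w}\phi(\et_aR)$.
Let $b\neq a$, and let $R_0$ be the element with $\ve_a=\ve_b=0$ in the $\{a,b\}$-component of~$R$.
There is an isomorphism $\psi$ from this $\{a,b\}$-component to that of $\phi(R_0)$.
It agrees with $\phi$ on the elements having fewer boxes than~$R$, because these are generated from $R_0$ by operators that commute with both maps.
Thus $\phi(R)=\psi(R)$, which gives the required properties at $R$ for the colors $a$ and~$b$.
Exchanging $Y$ and $Y'$ produces the inverse of~$\phi$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Every quiver without loops is uniform.
\end{lemma}
\begin{proof}
Choose $N\geq\max|C_{ab}|$.
Form a quiver on $I\times\Z/N\Z$ by joining $(a,i)$ to $(b,i+k)$ for $a<b$ and $0\leq k<-C_{ab}$.
It is uniform by Lemma~\ref{lem:simple}.
For $R\in\RC$, let $\widehat R$ have a copy of the rows of color $a$ at every vertex $(a,i)$.
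This identifies $\RC$ with the configurations fixed by the rotation $i\mapsto i+1$, and $\widehat{\et_aR}=\prod_i\et_{(a,i)}\widehat R$.
It follows that a component of $\RC$ has only one non-negative element~$R_0$, and that it corresponds to the fixed part of the component of~$\widehat R_0$.
The isomorphism between two such larger components commutes with the rotation, by uniqueness.
It therefore restricts to their fixed parts.
\end{proof}

For $\theta\in\N^I$, put $\cc_\theta(S)=\cc(S)-\theta\cdot\dim S$ and
\[
\kappa_\theta(R)=\max_{S\subseteq R}\big\{\cc_\theta(R)-\cc_\theta(S)\big\}\geq0.
\]

\begin{lemma}\label{lem:kappa}
We have $\kappa_\theta(\et_aR)=\kappa_\theta(R)$ whenever $\ve_a(R)>0$.
\end{lemma}
\begin{proof}
Let $\et_a$ act on the row $r$ in column~$j$.
By~\eqref{eq:change}, a set containing $r$ contributes the same value to both maxima.
If $j=1$, the images of these sets are all the subsets of $\et_aR$.
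Now let $r\notin S$, and put $g_i=(\alpha_a,\gamma_i(S))-\theta_a$.
If $j>1$, the contribution of $S$ changes by $-g_j$.
It is therefore enough, when $g_j\neq0$ or $j=1$, to find a set $T\ni r$ with
\[
\cc_\theta(T)-\cc_\theta(S)\leq\min\{0,g_j\}.
\]
We will use that $g_i\leq g_{i+1}$ unless $S$ has a row of color $a$ and length~$i$.

Suppose $g_j\leq0$.
Let $s$ be a longest row of color $a$ in $S$ with $\ell_s<j$, or an empty row with rigging $0$ if there is none.
Then $x_r<x_s$.
Replacing $s$ by $r$ changes $\cc_\theta$ by
\[
x_r-x_s+\sum_{\ell_s<i\leq j}(g_i+1).
\]
Terms with $i<j$ occur only if $j>1$, and then $g_i\leq g_j\leq-1$.
So the change is at most~$g_j$.

Suppose $g_j>0$.
Since $\theta_a\geq0$, the set $S$ has a row of color $a$ and length at least~$j$.
Let $s$ be a shortest one.
Replacing $s$ by $r$ changes $\cc_\theta$ by $x_r-x_s+\sum_{j<i\leq\ell_s}(1-g_i)\leq0$.
\end{proof}

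Let $\K$ be the component of the empty configuration.
For $R\in\RC$, let $R^\circ$ be the non-negative element of its component, and let $R^\bullet$ be the image of $R$ under the isomorphism of that component with~$\K$.
By Lemma~\ref{lem:e}, isomorphisms preserve the change of cocharge along every edge, and the edges without a change are those given by the operators~$\ft_a$.
Together with Lemmas~\ref{lem:uniform} and~\ref{lem:kappa}, this proves the following.

\begin{theorem}\label{thm:core}
The map $R\mapsto(R^\bullet,R^\circ)$ is a bijection $\RC\to\K\times\RC^+$, under which dimension and cocharge are additive.
We have $\ve_a(R)=\ve_a(R^\bullet)$ for $a\in I$, and $\kappa_\theta(R)=\kappa_\theta(R^\circ)$ for $\theta\in\N^I$.
The cocharge is non-positive on~$\K$, and it vanishes there exactly on $\RCinf$.
\end{theorem}

\section{Reading Rigged Configurations from Rational Functions}

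Every function below is a complex Laurent polynomial divided by a product of differences of variables.
Given a set $E$ of variables, multiply each of them by $\epsilon$ and expand at $\epsilon=0$.
The lowest power of $\epsilon$ that occurs is the \emph{order along~$E$}.

Given a total order $\sigma$ of the variables, the \emph{$\sigma$-expansion} is obtained by expanding each $(y-y')^{-1}$, with $y$ before~$y'$, in non-negative powers of~$y$.
If $E$ is an initial segment of~$\sigma$, the terms of degree $m$ in $E$ form the $\sigma$-expansion of the coefficient of~$\epsilon^m$.
Two nested sets are initial segments of a common order, so we have the following principle.
\begin{equation}\label{eq:nested}
\parbox{0.85\linewidth}{If $E'\subseteq E$ or $E'\supseteq E$, then passing to a coefficient of the expansion along $E$ does not lower the order along~$E'$.}
\end{equation}

For $d\in\N^I$, take variables $z_{a,i}$ of color~$a$, for $1\leq i\leq d_a$.
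Let $\cS_d$ consist of the functions
\[
f=F\cdot\prod_{a<b}\prod_{i,j}(z_{a,i}-z_{b,j})^{C_{ab}},
\]
with $F$ a Laurent polynomial symmetric in each color, that satisfy the following condition.
If $k$ variables of color $a$ are set to $y$ and $l$ variables of color $b\neq a$ are set to~$y'$, then the pole at $y=y'$ has order at most $-C_{ab}\min\{k,l\}$.
Let $\cS_{d,n}$ be the homogeneous part of degree~$n$, and let $\cS=\bigoplus\cS_{d,n}$.
In characters of graded subspaces, $\cS_{d,n}$ has weight $t^nX^d$.
The space $\cS$ is closed under the product
\[
f'*f''=\sum_Jf'(z_J)f''(z_{J^c}),
\]
where $J$ runs over the sets of variables with the dimension vector of~$f'$.
Indeed, $\min\{k,l\}$ is superadditive.

The order of $f\in\cS_{d,n}$ along $E$ depends only on the dimension vector $\beta$ of~$E$, and we denote it by $\ord_\beta f$.
The coefficient $f^{\beta,m}$ of $\epsilon^m$ belongs to $\cS_{\beta,m}\otimes\cS_{d-\beta,n-m}$.
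To see this, note that the factors joining $E$ to its complement expand with symmetric Laurent polynomial coefficients.
The pole conditions within $E$, or within its complement, are divisibility conditions on specializations of~$F$, and they pass to the components of $F$ that are homogeneous in~$E$.

Order the shapes of dimension $d$ lexicographically by the numbers of rows of each length and color, reading greater lengths first.
This order is preserved by adjoining the same rows to two shapes, and the least shape has only rows of length~$1$.
For a shape~$\nu$, let $f_\nu$ be obtained from $f$ by setting $\ell_r$ variables of color $a_r$ equal to a new variable~$z_r$, for each row~$r$.
List the rows by increasing color, and put
\[
\cS_{\leq\nu}=\{f\in\cS_d\mid f_\mu=0\text{ for all }\mu>\nu\},\qquad
\Delta_\nu=\prod_{r<s}(z_r-z_s)^{G(r,s)}.
\]
Let $\Lambda_\nu$ be the ring of Laurent polynomials in the $z_r$ that are symmetric in rows of equal color and length.
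The following lemma is in the style of~\cite{FS}.

\begin{lemma}\label{lem:gordon}
The map $f\mapsto f_\nu$ sends $\cS_{\leq\nu}$ onto $\Delta_\nu\Lambda_\nu$.
If $g\in\Lambda_\nu$ is a polynomial divisible by $\prod_rz_r^{\ell_r}$, then $\Delta_\nu g$ has a preimage with positive order along each single variable.
\end{lemma}
\begin{proof}
Let $f\in\cS_{\leq\nu}$.
For rows of different colors, the pole of $f_\nu$ at $z_r=z_s$ has order at most $-G(r,s)$ by definition.
Suppose $r$ and $s$ have the same color and $\ell_s\leq\ell_r$.
Of the $\ell_r+\ell_s$ variables belonging to them, set $k$ equal to $z+y$ and the rest equal to~$z$, and specialize all other variables according to~$\nu$.
By symmetry, the coefficient of $y^p$ is a polynomial in $k$ of degree at most~$p$.
It vanishes at the $2\ell_s$ values with $k<\ell_s$ or $k>\ell_r$, since these give shapes greater than~$\nu$.
So it is zero for $p<2\ell_s$.
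This shows $f_\nu\in\Delta_\nu\Lambda_\nu$.

Conversely, let $\nu_j$ be the shape of dimension $\gamma_j(\nu)$ with all rows of length~$1$, and let $g_j\in\Lambda_{\nu_j}$.
The function $\Delta_{\nu_j}g_j$ lies in~$\cS$, because it vanishes when two variables of one color coincide.
Let $f$ be the $*$-product of these functions over all~$j$.
A term of $f_\mu$ can be non-zero only if the variables of each row of $\mu$ go to different factors.
This forces each partition in $\mu$ to be dominated by the corresponding partition in~$\nu$, so $f\in\cS_{\leq\nu}$.
For $\mu=\nu$, the $j$-th factor must receive exactly the rows of length at least~$j$.
Hence
\[
f_\nu=\Big(\prod_r\ell_r!\Big)\,\Delta_\nu\prod_jg_j(z_r:\ell_r\geq j).
\]
The products of the $g_j$ span a ring that contains all power sums, with integer exponents, over the rows of a given color and length.
This ring is~$\Lambda_\nu$.
For the last claim, use only polynomials $g_j$ that are divisible by all their variables.
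\end{proof}

For $R$ of shape~$\nu$, put $z^R=\prod_rz_r^{x_r+\ell_r}$.
The symmetrizations of these monomials form a basis of~$\Lambda_\nu$.
By~\eqref{eq:cc}, the function $\Delta_\nu z^R$ has degree $\cc(R)$, and its order along a set $S$ of rows is~$\cc(S)$.

\begin{definition}
A \emph{bound} is a function $h\colon\N^I\to\Z\cup\{-\infty\}$.
A configuration \emph{respects} $h$ if $\cc(S)\geq h(\dim S)$ for all its subsets~$S$.
A function of the row variables \emph{respects} $h$ if its order along every $S$ is at least $h(\dim S)$.
This applies to elements of $\cS_d$ through the least shape.
We call $h$ \emph{sharp for $(d,n)$} if, for every shape $\nu$ of dimension~$d$, every element of $\Delta_\nu\Lambda_\nu$ of degree $n$ that respects $h$ equals $f_\nu$ for some $f\in\cS_{\leq\nu}$ of degree $n$ that respects~$h$.
\end{definition}

If $f$ respects~$h$, so does every~$f_\nu$.
Also, $\Delta_\nu g$ respects $h$ exactly when $R$ does for every monomial $z^R$ of~$g$.
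Lemma~\ref{lem:gordon} therefore gives
\begin{equation}\label{eq:upper}
\dim\{f\in\cS_{d,n}\mid f\text{ respects }h\}
\leq\#\{R\mid\dim R=d,\ \cc(R)=n,\ R\text{ respects }h\}.
\end{equation}
The right side is finite if $h$ is finite on the positive multiples of the~$\alpha_a$.
In that case, sharpness means equality in~\eqref{eq:upper}.
A bound with $h(0)>0$ or $h(d)>n$ is trivially sharp.

Define $h^+(\ell\alpha_a)=\ell$ for $\ell\geq1$, and $h^+=-\infty$ elsewhere.
The configurations respecting $h^+$ form $\RC^+$.
The functions respecting $h^+$ are those with positive order along each single variable, and they form a subalgebra~$\cS^+$.
By Lemma~\ref{lem:gordon}, $h^+$ is always sharp, so
\begin{equation}\label{eq:plus}
\ch\cS^+=\ch\RC^+.
\end{equation}

Fix $\theta\in\N^I$ and write $o_\beta(f)=\ord_\beta f-\theta\cdot\beta$.
We call $n-\theta\cdot d$ the \emph{shifted degree} of $\cS_{d,n}$.
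For $k\geq0$, define graded subspaces of $\cS$ by the following conditions on $f\in\cS_{d,n}$:
\begin{align*}
\cF_{\theta,k}&:\quad o_\beta(f)\geq n-\theta\cdot d-k\ \text{ for all }0\leq\beta\leq d,\\
\cP_\theta&:\quad o_\beta(f)\geq1\ \text{ for all non-zero }\beta\leq d.
\end{align*}
The first is the analogue of $\kappa_\theta\leq k$.
Put $\cF^+_{\theta,k}=\cF_{\theta,k}\cap\cS^+$, and let $\cP_{\theta,k}$ be the part of $\cP_\theta$ of shifted degree at most~$k$.
Note that $\cP_\theta\subseteq\cS^+$.

\begin{lemma}\label{lem:factor}
We have $\ch\cF_{\theta,k}=\ch\cF_{\theta,0}\cdot\ch\cP_{\theta,k}$ and $\ch\cF^+_{\theta,k}=\ch\cF^+_{\theta,0}\cdot\ch\cP_{\theta,k}$.
\end{lemma}
\begin{proof}
Fix $(d,n)$ and a total order $\prec$ refining the order on the vectors $0\leq\beta\leq d$.
For each such $\beta$ and each $c$ with $0\leq n-\theta\cdot d-c\leq k$, consider
\[
V_{c,\beta}=\{f\in\cS_{d,n}\mid o_{\beta'}(f)\geq c\text{ for all }\beta',\text{ with strict inequality if }\beta'\succ\beta\}.
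\]
These spaces form a finite filtration of $\cF_{\theta,k}\cap\cS_{d,n}$.
The kernel of $f\mapsto f^{\beta,c+\theta\cdot\beta}$ on $V_{c,\beta}$ is the preceding member of the filtration, or zero for the first member.
By~\eqref{eq:nested}, the image lies in the corresponding graded piece of $\cF_{\theta,0}\otimes\cP_\theta$.

Let $f'\otimes f''$ lie in that piece.
The shifted order of $f'(z_J)f''(z_{J^c})$ along a set $E$ is at least~$c$, and it exceeds $c$ unless $E\subseteq J$.
So $f'*f''$ lies in $V_{c,\beta}$ and maps to $f'\otimes f''$.
This proves the first identity.
Both constructions preserve positivity of the order along single variables, which gives the second.
\end{proof}

\begin{proposition}\label{prop:char}
We have
\[
\ch\cP_0=\prod_d\prod_{i\geq1}(1-t^iX^d)^{-A_d(1)},\qquad
\ch\cF^+_{0,0}=\prod_{d,j}\ \prod_{1-j\leq i\leq0}(1-t^iX^d)^{-a_{d,j}}.
\]
\end{proposition}
\begin{proof}
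Letting $k$ grow in Lemma~\ref{lem:factor} gives $\ch\cS^+=\ch\cF^+_{0,0}\cdot\ch\cP_0$ in $\Z((t))[[X]]$.
The logarithm of the first factor involves only non-positive powers of~$t$, and that of the second only positive powers.
Such a factorization is unique, so the claim follows from \eqref{eq:plus} and Lemma~\ref{lem:hua}.
\end{proof}

\section{Lifting the Cocharge Inequalities}

We now show that \eqref{eq:upper} is an equality for the bounds we need.
The reader may wish to look first at Theorem~\ref{thm:sharp}, which closes the section.
The first two lemmas play the part of Buchberger's criterion for Gr\"obner bases.

Fix $(d,n)$ and a bound~$h$.
Call $f\in\cS_{d,n}$ \emph{$(h,\nu)$-admissible} if $f_\mu$ respects $h$ for every $\mu>\nu$.
Let $R$ be an assignment of riggings to the rows of~$\nu$, with $\cc(R)=n$.
For an order $\sigma$ of the rows, let $[f:R]_\sigma$ be the coefficient of $z^R$ in the $\sigma$-expansion of $f_\nu/\Delta_\nu$.
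A set $S\subseteq R$ is \emph{deficient} if $\cc(S)<h(\dim S)$, and an order is \emph{deficient} if one of its initial segments is.

\begin{lemma}\label{lem:criterion}
The bound $h$ is sharp for $(d,n)$ if and only if, for all $\nu$ and $R$ and all $(h,\nu)$-admissible~$f$, the number $[f:R]_\sigma$ is the same for all deficient~$\sigma$.
\end{lemma}
\begin{proof}
Suppose $h$ is sharp.
Going down through the shapes $\mu>\nu$, we can cancel each $f_\mu$ by subtracting an element of $\cS_{\leq\mu}$ that respects~$h$.
Thus $f=f'+f''$, where $f'$ respects $h$ and $f''\in\cS_{\leq\nu}$.
Now $[f':R]_\sigma=0$ for deficient~$\sigma$, while $f''_\nu/\Delta_\nu$ is a Laurent polynomial, whose coefficients do not depend on~$\sigma$.

Conversely, assume the condition, and let $f$ be $(h,\nu)$-admissible.
Let $g=\sum_Rg_Rz^R$, where $R$ runs over the assignments having a deficient subset and $g_R$ is the common value of $[f:R]_\sigma$.
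We claim that this sum is finite.
In each $\sigma$-expansion, the degree in every initial segment is bounded below.
Fix $S$, and consider the $R$ with $g_R\neq0$ in which $S$ is deficient.
For $r\in S$, an order with initial segments $\{r\}$ and $S$ bounds $x_r$ from below.
For $r\notin S$, an order with initial segments $S$ and $S\cup\{r\}$ does the same, because deficiency bounds the degree in $S$ from above.
The sum of the riggings is fixed, so the claim follows.

The definition of $g$ is symmetric in rows of equal color and length.
Hence $g\in\Lambda_\nu$, and $f_\nu-\Delta_\nu g$ respects $h$ by construction.
By Lemma~\ref{lem:gordon}, we can therefore make $f_\nu$ respect $h$ without changing any $f_\mu$ with $\mu>\nu$.
Given an element of $\Delta_\lambda\Lambda_\lambda$ of degree $n$ that respects~$h$, lift it to $\cS_{\leq\lambda}$ and make this correction for all $\nu<\lambda$ in decreasing order.
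The resulting lift respects~$h$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f$ be $(h,\nu)$-admissible.
If $S\subseteq R$ is deficient, then $[f:R]_\sigma$ has the same value $[f:R]_S$ for all orders with initial segment~$S$.
Moreover, two deficient sets satisfy $[f:R]_{S_1}=[f:R]_{S_2}$ in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] With $\beta=\dim(S_1\cap S_2)$, the bound $\beta'\mapsto h(\beta+\beta')-m$ is sharp for $(d-\beta,n-m)$, for every~$m$.
\item[\textup{(b)}] With $\beta=\dim(S_1\cup S_2)$, the bound $h$ is sharp for $(\beta,m)$, for every~$m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a set of rows of dimension~$\beta$, and let $\nu'$ and $\nu''$ be the shapes of $D$ and its complement.
Write $\Delta_\nu=\Delta_{\nu'}\Delta_{\nu''}\Pi$, and expand $\Pi^{-1}=\sum_M\pi_MM$ into monomials along~$D$.
Each $M$ has non-negative degree in~$D$, and only finitely many have a given degree.
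Write $z^R/M=z^{R'}z^{R''}$, with $R'$ and $R''$ of shapes $\nu'$ and~$\nu''$, and put $m=\cc(R')\leq\cc(D)$.
If $\sigma$ consists of an order $\sigma'$ of $D$ followed by an order $\sigma''$ of its complement, then
\begin{equation}\label{eq:split}
[f:R]_\sigma=\sum_M\pi_M\,\big([\,\cdot:R']_{\sigma'}\otimes[\,\cdot:R'']_{\sigma''}\big)(f^{\beta,m}),
\end{equation}
and the sum is finite.
If $S\subseteq D$ or $S\supseteq D$, the degree of $M$ in $S$ is at least the order of $\Pi^{-1}$ along~$S$.
Therefore
\begin{equation}\label{eq:splitcc}
\cc_{R'}(S\cap D)+\cc_{R''}(S\setminus D)\leq\cc_R(S),
\end{equation}
where the subscripts indicate the riggings used.

Let $\sigma_1,\sigma_2$ be orders such that $D$ and $S_i$ are initial segments of~$\sigma_i$.
First take $D=S_1\cap S_2$, and suppose that both orders restrict to $\sigma'$ on~$D$.
For a term of~\eqref{eq:split}, put $f''=([\,\cdot:R']_{\sigma'}\otimes\mathrm{id})(f^{\beta,m})$.
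If $\mu''>\nu''$, then $\nu'\cup\mu''>\nu$, so $f_{\nu'\cup\mu''}$ respects~$h$.
By~\eqref{eq:nested}, $f''$ is then admissible for $\nu''$ and the bound in~(a).
By~\eqref{eq:splitcc}, both sets $S_i\setminus D$ are deficient in $R''$ for that bound.
If the bound is sharp for all $m\leq\cc(D)$, Lemma~\ref{lem:criterion} shows that every term of~\eqref{eq:split} is the same for $\sigma_1$ and~$\sigma_2$.

Next take $D=S_1\cup S_2$, and suppose that both orders restrict to $\sigma''$ outside~$D$.
In the same way, $(\mathrm{id}\otimes[\,\cdot:R'']_{\sigma''})(f^{\beta,m})$ is $(h,\nu')$-admissible, and both $S_i$ are deficient in~$R'$.
The terms again agree if $h$ is sharp for $(\beta,m)$ for all $m\leq\cc(D)$.

When $S_1=S_2=D$, we have $m\leq\cc(D)<h(\beta)$, so both sharpness assumptions hold trivially.
We may then reorder $D$ and its complement freely.
This proves the first assertion, and the two preceding paragraphs give (a) and~(b).
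\end{proof}

In particular, nested deficient sets give the same coefficient.
Unless $S_1$ and $S_2$ are complementary, one of (a) and (b) concerns a smaller dimension vector.
The next lemma rules out the remaining case when the riggings are non-negative.

\begin{lemma}\label{lem:pair}
Let $c\leq1$.
There is no $R\in\RC^+$ whose non-empty subsets of cocharge less than $c$ are exactly two complementary sets.
\end{lemma}
\begin{proof}
Suppose $U$ and $T$ are two such sets.
For each color and each~$i$, compare the $i$-th longest rows of $U$ and~$T$, padding with empty rows.
Put the longer one in $U'$ and the other in~$T'$.
Then $\gamma_j(U')$ and $\gamma_j(T')$ are the componentwise maximum and minimum of $\gamma_j(U)$ and $\gamma_j(T)$.
Since $C_{ab}\leq0$ for $a\neq b$, we get
\[
\cc(U')+\cc(T')\leq\cc(U)+\cc(T)\leq2c-2.
\]
For any complementary pair other than $\{U,T\}$, this sum is at least $c+\min\{c,0\}\geq2c-1$.
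So $\{U',T'\}=\{U,T\}$, and we may assume $\gamma_j(T)\leq\gamma_j(U)$ for all~$j$.

Consider all shapes $V$ for which every $\beta_j=\gamma_j(U)-\gamma_j(V)$ is non-negative.
Among those minimizing $\Phi(V)=\sum_j\chi(\beta_j)$, choose one with the fewest boxes.
For $k\geq1$, write $\beta_k-\beta_{k+1}=\xi-\eta$, where $\xi,\eta\in\N^I$ have disjoint supports.
Then $V$ has at least $\eta_a$ rows of color $a$ and length~$k$, for each~$a$.
Shortening that many rows by one box replaces $\beta_k$ by $\beta_k+\eta$.
Lengthening them by one box replaces $\beta_{k+1}$ by $\beta_{k+1}-\eta$, which is still non-negative.
The two resulting changes of $\Phi$ are non-negative, and their sum is
\[
(\beta_k-\beta_{k+1}+\eta,\eta)=(\xi,\eta)\leq0.
\]
So both vanish, and the choice of $V$ forces $\eta=0$.
As $k$ was arbitrary, $V$ is the shape of a subset of~$U$.
Hence $\Phi(V)=Q(W)$ for some $W\subseteq U$.

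We have $\cc(W)\geq\cc(U)$, even for empty~$W$, because $\cc(U)\leq0$.
Since the riggings are non-negative, $Q(W)\geq Q(U)$.
Thus
\[
Q(U)-G(U,T)+Q(T)=\Phi(T)\geq\Phi(V)\geq Q(U),
\]
so that $G(U,T)\leq Q(T)\leq\cc(T)\leq0$.
But then $\cc(R)=\cc(U)+\cc(T)+G(U,T)<c$, a contradiction.
\end{proof}

We will treat three families of bounds together.
For $\theta\in\N^I$ and $c\in\Z$, put
\[
h_{\theta,c}(\beta)=\theta\cdot\beta+c,\qquad
h^+_{\theta,c}=\max\{h_{\theta,c},h^+\},\qquad
h^{>}(\beta)=\begin{cases}0&\text{if $\beta=0$,}\\ \max\{1,h^+(\beta)\}&\text{if $\beta\neq0$.}\end{cases}
\]
For given $(d,n)$, set $k=n-\theta\cdot d-c$.
If $k\geq0$, then respecting $h_{\theta,c}$ means $\kappa_\theta\leq k$ for a configuration, and membership in $\cF_{\theta,k}$ for a function.
Respecting $h^>$ means positivity for a configuration, and membership in $\cP_0$ for a function.
Every bound is sharp in dimension~$0$, so we fix $d\neq0$ and argue by induction.

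\medskip\noindent
\begin{boxedminipage}{\linewidth}
\textbf{Induction Hypothesis}:
All the bounds $h_{\theta,c}$, $h^+_{\theta,c}$, and $h^>$ are sharp for $(d',n)$ whenever $d'\leq d$, $d'\neq d$, and $n\in\Z$.

\smallskip
\textbf{Goal of Induction Step}:
They are sharp for $(d,n)$, for every $n\in\Z$.
\end{boxedminipage}
\medskip

The next three lemmas assume the Induction Hypothesis.
Let $B$ be the largest value of $G(U,T)$ over pairs of shapes with $\dim U+\dim T=d$.

\begin{lemma}\label{lem:far}
If $k-c\geq B$, then $h_{\theta,c}$ is sharp for $(d,n)$.
\end{lemma}
\begin{proof}
Two complementary deficient sets $U,T\subseteq R$ would give
\[
k+c=\cc_\theta(R)=\cc_\theta(U)+\cc_\theta(T)+G(U,T)<2c+B,
\]
which is excluded.
So any two deficient sets have a non-empty intersection or a proper union.
The bounds in Lemma~\ref{lem:local} are again of the form $h_{\theta,c'}$, and the Induction Hypothesis supplies (a) or~(b).
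Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:transfer}
The bound $h_{\theta,c}$ is sharp for $(d,n)$ if and only if $h^+_{\theta,c}$ is.
\end{lemma}
\begin{proof}
Both are trivially sharp if $k<0$.
Fix $\theta$ and~$n$, and let $k\geq0$ vary.
Let $Y_k$ and $Y_k^+$ be the characters of the subsets of $\RC$ and $\RC^+$ defined by $\kappa_\theta\leq k$.
Theorem~\ref{thm:core} and Lemma~\ref{lem:factor} give
\[
Y_k=\ch\K\cdot Y^+_k,\qquad\ch\cF_{\theta,k}=H\cdot\ch\cF^+_{\theta,k},
\]
where $H=\ch\cF_{\theta,0}/\ch\cF^+_{\theta,0}$ is independent of~$k$.
All these series lie in $\Z((t^{-1}))[[X]]$, and their coefficient of $X^0$ is~$1$.
By the Induction Hypothesis, $Y_k-\ch\cF_{\theta,k}$ and $Y^+_k-\ch\cF^+_{\theta,k}$ have no terms $X^{d'}$ with $d'\leq d$ and $d'\neq d$.
The same then holds for $\ch\K-H$.
Consequently, the coefficient of $t^nX^d$ in
\[
(Y_k-\ch\cF_{\theta,k})-(Y^+_k-\ch\cF^+_{\theta,k})
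\]
equals its coefficient in $\ch\K-H$, and so does not depend on~$k$.

For large~$k$, the first difference contributes zero by Lemma~\ref{lem:far}.
The second contributes zero by~\eqref{eq:plus}, since the condition involving $k$ eventually holds on the whole $(d,n)$-parts of $\RC^+$ and~$\cS^+$.
Hence, for every $k\geq0$, the gap in~\eqref{eq:upper} is the same for the two bounds.
\end{proof}

\begin{lemma}\label{lem:step}
The bounds $h^+_{0,c}$ and $h^>$ are sharp for $(d,n)$.
\end{lemma}
\begin{proof}
Leaving aside the trivial cases, let $h=h^+_{0,c}$ with $c\leq0$, or let $h=h^>$ and $c=1$, and assume $n\geq h(d)$.
We check the condition of Lemma~\ref{lem:criterion}.
Call $S\subseteq R$ \emph{basic} if it is non-empty with $\cc(S)<c$, or if it is a single row with negative rigging.
Basic sets are deficient, and every deficient set contains a basic set.
It is therefore enough to compare the numbers $[f:R]_S$ for basic~$S$.
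In doing so, we may replace $h$ by any smaller bound, since $f$ remains admissible.

Let $S_1$ and $S_2$ be basic and not complementary.
If $S_1\cup S_2\neq R$, then Lemma~\ref{lem:local}(b) applies.
Otherwise the sets intersect, so they are nested or both have cocharge less than~$c$.
In the latter case, use the bound equal to $c$ on non-zero vectors and to $-\infty$ at~$0$.
The bounds it induces in Lemma~\ref{lem:local}(a) are constant, and hence sharp by the Induction Hypothesis.
Thus the coefficients always agree.

Two complementary basic sets can be compared through any third basic set.
We are left with the case where the only basic sets are two complementary sets $U$ and~$T$.
By Lemma~\ref{lem:pair}, some rigging is negative.
So we may take $T$ to be a single row with negative rigging, say of color~$a$.
If $U$ also contains a negative rigging, then it is a single row as well.
Both sets are then deficient for the sharp bound~$h^+$, and Lemma~\ref{lem:criterion} gives the equality.

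Otherwise $U$ is non-negative and $\cc(U)<c\leq1$, so $U$ has a row of a color other than~$a$.
Put $\theta_a=0$, $\theta_b=N\geq1$ for $b\neq a$, and $c'=c-\theta\cdot d$.
Then $h^+_{\theta,c'}\leq h$.
Both sets are deficient for $h^+_{\theta,c'}$, since $T$ is deficient for $h^+$ and $h_{\theta,c'}(\dim U)=c$.
The value of $k$ for this bound is $n-c$, whereas $c'\to-\infty$ as $N$ grows.
So $h^+_{\theta,c'}$ is sharp for large~$N$, by Lemmas~\ref{lem:far} and~\ref{lem:transfer}.
Lemma~\ref{lem:criterion} now gives $[f:R]_U=[f:R]_T$.
\end{proof}

By Lemmas~\ref{lem:step} and~\ref{lem:transfer}, $h_{0,c}$ is sharp for $(d,n)$ for all $c$ and~$n$.
Multiplying functions by $\prod z_{a,i}^{\theta_a}$, and adding $\theta_{a_r}\ell_r$ to each rigging, extends this to $h_{\theta,c}$.
A second use of Lemma~\ref{lem:transfer} covers $h^+_{\theta,c}$.
The induction is complete, and we have proved the following.

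\begin{theorem}\label{thm:sharp}
For all $\theta\in\N^I$ and $c\in\Z$, the bounds $h_{\theta,c}$, $h^+_{\theta,c}$, and $h^>$ are sharp for every $(d,n)$.
\end{theorem}

\section{Counting the Root Configurations}

Sharpness of $h^>$ says that the set of positive configurations has the same character as~$\cP_0$.
That character was computed in Proposition~\ref{prop:char}, and its coefficient of $tX^d$ is $A_d(1)$.
This proves our main result.

\begin{theorem}\label{thm:main}
For every finite quiver without loops,
\[
\sum_{R\ \mathrm{positive}}t^{\cc(R)}X^{\dim R}=\prod_{d\neq0}\ \prod_{i\geq1}(1-t^iX^d)^{-A_d(1)}.
\]
In particular, for every $d\neq0$, the number of root configurations of dimension $d$ is $A_d(1)$.
\end{theorem}

For a quiver with loops, \cite[Theorem~1.1]{FW} writes $A_d(1)$ as a finite sum of the corresponding values for the universal abelian covering quiver, which has no loops.
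So Theorem~\ref{thm:main} yields a cancellation-free formula in that case too.

\section{A Crystal Containing $\RCinf$}

The enveloping algebra has an equally direct description.
Call $R$ \emph{balanced} if $\cc(R)=0$ and $\cc(S)\geq0$ for every $S\subseteq R$.
Negative riggings are allowed here.

\begin{theorem}
The balanced configurations are closed under the operators $\et_a$ and~$\ft_a$.
Up to shifts of weight, they form a disjoint union of copies of $\Binf$, one for each non-negative balanced configuration, and
\[
\sum_{R\ \mathrm{balanced}}X^{\dim R}=\prod_{d\neq0}(1-X^d)^{-A_d(1)}.
\]
\end{theorem}
\begin{proof}
A configuration is balanced exactly when $\cc=0$ and $\kappa_0=0$.
The cocharge is non-positive both on $\K$ and on $\{\kappa_0=0\}$.
By Theorem~\ref{thm:core}, $R$ is therefore balanced if and only if $R^\bullet\in\RCinf$ and $R^\circ$ is balanced.
This proves the first two claims.
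By sharpness of the bounds $h^+_{0,c}$, the non-negative balanced configurations are counted by the coefficient of $t^0$ in $\ch\cF^+_{0,0}$.
By Proposition~\ref{prop:char}, this is $\prod_d(1-X^d)^{A_d(0)-A_d(1)}$.
Finally, $\RCinf\cong\Binf$ has character $\prod_d(1-X^d)^{-A_d(0)}$ by Lemma~\ref{lem:hausel}.
\end{proof}

The elements of $\K$ outside $\RCinf$ also have a meaning.
The conditions $\ve_a(R)\leq w_a$ depend only on~$R^\bullet$, so Theorem~\ref{thm:core} carries out the division in Lemma~\ref{lem:hausel} and gives the following.

\begin{theorem}
The Betti number $b_{2i}(\mathcal{M}(d,w))$ is the number of rigged configurations of dimension $d$ and cocharge $i-p(d,w)$ whose riggings of each color $a$ are at least~$-w_a$, and which the operators $\et_a$ reduce to the empty configuration.
\end{theorem}

\end{document}
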